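\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\avg}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\PN}{\mathbb P^N}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\err}{\operatorname{err}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Instability of Overintegrated and Exactly Integrated Discontinuous Galerkin Spectral Element Methods for the Compressible Euler Equations}
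\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no amount of overintegration makes the discontinuous Galerkin spectral element method stable for the compressible Euler equations in conservative variables. On any Cartesian mesh, the linearization about any nonconstant smooth shear flow of constant density along the mesh lines has an eigenvalue whose real part is proportional to the polynomial degree $N$. This holds at every Mach number, with exact integration, and with the usual upwind fluxes. For Couette flow with a contact preserving flux on a uniform mesh, there is a growing mode for every $N\ge2$. As a consequence the nonlinear method is not spectrally accurate: for generic smooth, and even analytic, steady shear flows its maximum error is not $o(1/N)$. We also prove that the alias-free Fourier--Galerkin method fails to converge in the maximum norm for generic data in an open set of smooth, nearly uniform Euler flows.
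\end{abstract}

\section{Introduction}

Discontinuous Galerkin (DG) spectral element methods (DGSEM) for gas dynamics usually represent density, momentum and energy by piecewise polynomials of a high degree $N$. Their failures are commonly blamed on aliasing, and a standard remedy is to compute the flux integrals with more quadrature points \cite{KK,Mengaldo}. Kopriva \cite{Kopriva} justified this practice for linear systems in symmetric form, by showing that sufficient overintegration of both the volume and the surface terms gives an energy estimate. See also \cite{Manzanero} for scalar advection.

For the Euler equations, overintegrated computations are nevertheless observed to break down at high order \cite{DM,Moura,Winters}, in cases where entropy variables \cite{HFM,DM} or split forms \cite{GWK,Winters} succeed. Those flows are underresolved, and the fluxes are rational functions that no Gauss rule integrates exactly. The computations therefore leave a basic question open. If all integrals are exact and the flow is smooth, is the method stable, and does it converge spectrally as $N\to\infty$?

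The error estimates for symmetrizable systems in \cite{ZS,CLS} refine the mesh at fixed $N$ and do not address this question. For Fourier methods, Bardos and Tadmor \cite{BT} proved spectral convergence of dealiased approximations of several equations, including Lagrangian isentropic gas dynamics in one dimension. Duch\^ene and Ulvedal Marstrander \cite{DU} proved it for symmetric systems, and for symmetrizable systems if a smooth filter is used. With the sharp Galerkin truncation they need additional structure. The instabilities analyzed in \cite{GHT} and \cite{GSH} come from aliasing and from flux splitting, respectively, and neither is present in an exact Galerkin method.

In this paper we answer the question in the negative. We show that (i) the overintegrated or exactly integrated DGSEM has spurious growth rates proportional to $N$ at shear flows, (ii) for Couette flow the instability is present at every $N\ge2$, (iii) the nonlinear method loses spectral accuracy for generic smooth or analytic shear flows, and (iv) the Fourier--Galerkin method can fail to converge for smooth solutions.

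The proof of (i) writes the scheme as a damped mechanical system and finds a direction of negative stiffness. That damping cannot stabilize such a system is the classical principle of Kelvin, Tait and Chetaev \cite{Chetaev}. The mechanism in (iv) is related to the loss of hyperbolicity of Galerkin projections in a random parameter found by Despr\'es, Po\"ette and Lucor \cite{DPL}.

\section{The Euler Boundary-Value Problem}

We consider $\bu_t+\mathbf f_1(\bu)_x+\mathbf f_2(\bu)_y=0$ for an ideal gas, where
\[
\bu=(\rho,m,n,E),\qquad
\mathbf f_1=\Big(m,\ \frac{m^2}\rho+p,\ \frac{mn}\rho,\ \frac{(E+p)m}\rho\Big),\qquad
p=\kappa\Big(E-\frac{m^2+n^2}{2\rho}\Big),
\]
$\kappa=\gamma-1>0$, and $\mathbf f_2$ is the corresponding flux in $y$. The domain is the channel $0<x<1$, periodic in $y$, with slip walls. All of our examples are also three dimensional flows that do not depend on $z$.

For every real $V\in C^\infty[0,1]$ the shear flow
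\begin{equation}\label{shear}
\bu_V=\Big(1,\ 0,\ V(x),\ \frac1{\gamma\kappa}+\frac{V(x)^2}2\Big)
\end{equation}
is a steady solution. The units are chosen so that the sound speed is one. From now on $(\rho,m,n,E)$ denotes a perturbation of \eqref{shear}, and we define its pressure, shear and entropy components by
\begin{equation}\label{char}
\pi=\kappa\big(E-Vn+\tfrac12V^2\rho\big),\qquad w=n-V\rho,\qquad s=\rho-\pi .
\end{equation}
The perturbation equals $\pi\br_\pi+m\br_m+w\br_w+s\br_s$, where $H=1/\kappa+V^2/2$ and
\[
\br_\pi=(1,0,V,H),\quad \br_m=(0,1,0,0),\quad \br_w=(0,0,1,V),\quad \br_s=(1,0,V,\tfrac12V^2).
\]
Its linearized flux in $x$ is $m\br_\pi+\pi\br_m$. With $D=\partial_t+V\partial_y$, the linearized equations are
\begin{equation}\label{lin}
D\pi+m_x+w_y=0,\qquad Dm+\pi_x=0,\qquad Dw+\pi_y+V'm=0,\qquad Ds=0,
\end{equation}
with $m=0$ at the walls. The $L^2$ norm of $(\pi,m,w,s)$ therefore grows at most like $e^{t\|V'\|_\infty/2}$. Perturbations that do not depend on $y$ conserve $\|\pi\|^2+\|m\|^2$ and grow at most linearly in time. For them, any exponential growth is a numerical artifact.

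\section{DG Spectral Element Methods for the Euler Equations}

We fix a Cartesian mesh and use tensor product polynomials of degree $N$. As in the fully overintegrated method of \cite{Kopriva}, the volume and surface fluxes are integrated with the same one dimensional rule. For solutions independent of $y$ the two terms containing $\mathbf f_2$ then cancel. Such solutions form an invariant subspace, and it is enough to find an instability there.

Accordingly, let $[0,1]$ be divided into $N_{el}$ elements $e$ of lengths $h_e$, each with an affine reference coordinate $\xi\in[-1,1]$. Let $\PN$ be the space of piecewise polynomials of degree at most $N$, let $P$ be the $L^2$ projection onto it, and let $L_l(\xi)$ be the Legendre polynomials. The pairing $\ip{f,g}=\int_0^1f\cdot g\,dx$ is bilinear also for complex functions, and $\|\cdot\|$ is the $L^2$ norm. The sum $\sum_\partial$ runs over both ends of every element, with traces from inside and outward normal $\hat n=\pm1$. The approximation $\bU\in\PN$ satisfies
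\begin{equation}\label{dg}
\ip{\bU_t,\boldsymbol\phi}_\theta+\sum_\partial\hat n\,\mathbf F^*\cdot\boldsymbol\phi-\ip{\mathbf f_1(\bU),\boldsymbol\phi_x}_M=0\quad\forall\boldsymbol\phi\in\PN,\qquad \bU(0)=P\bu(0).
\end{equation}

The flux integral $\ip{\cdot,\cdot}_M$ is either exact or uses $M+1$ Gauss--Lobatto points. Unless stated otherwise we require only $\liminf M/N>1$, which includes the usual dealiasing rules.

The mass matrix is either exact or, as in \cite{Kopriva}, computed with $N+1$ Gauss--Lobatto points. In both cases $\ip{\cdot,\cdot}_\theta$ agrees with the exact product in the Legendre basis, except that the square norm of $L_N$ is divided by $\theta$. Here $\theta=1$ or $\theta=N/(2N+1)$, respectively \cite{CHQZ}. We write $\theta_\infty\in\{1,\frac12\}$ for the limit.

The numerical flux is consistent and locally Lipschitz, and the exterior state at a wall is the mirror image of the interior state. We assume that near $\bu_V$ the flux equals $\mathbf f_1(\bu_V)$, plus a remainder quadratic in the two perturbations (uniformly for bounded $V$), plus the linear term
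\begin{equation}\label{flux}
\begin{gathered}
m^*\br_\pi+\pi^*\br_m+g_w\br_w+g_s\br_s,\\
m^*=\avg m-\tfrac12\jump\pi,\qquad \pi^*=\avg\pi-\tfrac12\jump m,\qquad g_w=-\tfrac\nu2\jump w,\qquad g_s=-\tfrac\nu2\jump s .
\end{gathered}
\end{equation}
Here $\jump\cdot$ is the right value minus the left, $\avg\cdot$ is the average, and $\nu\ge0$ is fixed. The Godunov, Roe and HLLC fluxes have $\nu=0$. The HLL and local Lax--Friedrichs fluxes have $\nu=1$. At the walls $m^*=g_w=g_s=0$.

We write $\bU_t=\cL_N\bU$ for \eqref{dg} with the linearized volume flux and the surface flux \eqref{flux}. If $V$ is a polynomial of degree at most $N/2$, then $\bu_V$ is an exact steady state of \eqref{dg} and $\cL_N$ is the Jacobian there.

For piecewise polynomials $g$ of degree at most $2N$ we use the inverse inequalities \cite{CHQZ,BE}
\begin{equation}\label{inverse}
\|g\|_\infty\le CN\|g\|,\qquad \|g_x\|\le CN^2\|g\|.
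\end{equation}
They imply $\|\cL_N\|\le CN^2$. They also give smooth cutoffs $0\le\chi_N\le1$, zero near the faces and equal to one at distance more than a small multiple of $N^{-2}$ from them, such that
\begin{equation}\label{cutoff}
\int\chi_N|g|^2\ge\tfrac12\|g\|^2,\qquad \|\chi_Ng\|_{C^r}\le C_rN^{2r+1}\|g\|.
\end{equation}

\section{Stability Analysis}

On each element put $\xi=\cos\vartheta$ and expand $V=\sum_{k\ge0}v_k\cos k\vartheta$. Define
\begin{equation}\label{mu}
b_r=v_{r+1}+v_{r+3}+\cdots,\qquad \beta_e^2=\sum_{r\ge0}b_r^2,\qquad
\mu(V)=\max_e\frac{2\theta_\infty}{h_e}\Big(\sqrt{1+\kappa\beta_e^2}-1\Big).
\end{equation}
Since $v_{r+1}=b_r-b_{r+2}$, we have $\mu(V)>0$ unless $V$ is constant. Note that $2b_0$ is the change of $V$ across the element.

\begin{theorem}\label{T1}
Let $V\in C^\infty[0,1]$ be nonconstant, and let $\alpha_N$ be the largest real part of an eigenvalue of $\cL_N$. Then
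\[
0<\mu(V)\le\liminf_{N\to\infty}\frac{\alpha_N}N\le\limsup_{N\to\infty}\frac{\alpha_N}N<\infty .
\]
For every $t>0$ and $\mu<\mu(V)$ there is a smooth solution $\bu$ of the linearized problem for which
\[
\limsup_{N\to\infty}\,e^{-\mu Nt}\,\|e^{t\cL_N}P\bu(0)\|=\infty .
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $V$ be linear and nonconstant, let the mesh be uniform, and let $\nu=0$. Then $\cL_N$ has a positive real eigenvalue for every $N\ge2$, with either mass matrix, and with exact integration or any $M\ge N+1$.
\end{theorem}

We take the flux integrals to be exact until the end of Sec.~\ref{sec:spectrum}. We fix $0<\mu<\mu(V)$ and consider $\Re\lambda\ge\mu N$ with $N$ large. In this section the constants $c,C>0$ depend only on the mesh, $\gamma$, $\nu$, $\mu$ and a bound for $\|V\|_{C^{r_0}}$, where $r_0$ is a fixed integer.

\subsection{Reduction to a Damped Mechanical System}

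Let $X$ be the space of pairs $(\eta,\eta^*)$, where $\eta\in\PN$ is scalar and $\eta^*$ assigns one number to each face, with $\eta^*=0$ at the walls. We denote the pair by $\eta$ too. At the element ends let $j(\eta)=\hat n(\eta^*-\eta)$. Define a norm on $X$ and a measure $d\eta$ by
\begin{equation}\label{d}
\tn\eta^2=N\|\eta\|^2+|j(\eta)|^2,\qquad
\ip{d\eta,\phi}=-\ip{\eta,\phi_x}+\sum_\partial\hat n\eta^*\phi=\ip{\eta_x,\phi}+\sum_\partial j(\eta)\phi .
\end{equation}
Measures act separately on each closed element. For face values $g$ let $\ip{\delta g,\phi}=\sum_\partial\hat n g\phi$.

On an element the inverse of the mass matrix has the kernel
\[
\mathcal P(x,x')=\frac2{h_e}\sum_{l=0}^N\theta_l\,(l+\tfrac12)L_l(\xi)L_l(\xi'),\qquad \theta_N=\theta,\quad\theta_l=1\ \ (l<N).
\]
For a measure $\sigma$ we set, element by element,
\[
T_k\sigma(x)=\frac1{k!}\int\mathcal P(x,x')\,\big(V(x')-V(x)\big)^k\,\sigma(dx'),\qquad k=0,1,2 .
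\]
Thus $\ip{T_0\sigma,\phi}_\theta=\ip{\sigma,\phi}$ for $\phi\in\PN$, and $0\le T_0\le I$ on $L^2$. The next lemma says that $T_1$ and $T_2$ essentially involve only the highest modes.

\begin{lemma}\label{Lcomm}
Let $|\sigma|_*$ be the supremum of $|\ip{\sigma,L_qL_i}|/(1+q)$ over all elements, $q\ge0$ and $|i-N|\le1$. Then for $k=1,2$,
\begin{equation}\label{comm}
|\ip{\sigma',T_k\sigma}|\le CN|\sigma'|_*|\sigma|_*,\qquad \|T_k\sigma\|\le CN^{1/2}|\sigma|_* .
\end{equation}
A unit point mass has $|\cdot|_*\le1$, a function has $|f|_*\le CN^{-1/2}\|f\|$, and $|\eta_x|_*+|d\eta|_*\le C\tn\eta$.
\end{lemma}

\begin{proof}
The kernel $\mathcal P$ is a convex combination of the projection kernels of degrees $N$ and $N-1$. The Christoffel--Darboux formula is
\begin{equation}\label{CD}
(\xi-\xi')\sum_{l\le i}(l+\tfrac12)L_l(\xi)L_l(\xi')=\frac{i+1}2\big(L_{i+1}(\xi)L_i(\xi')-L_i(\xi)L_{i+1}(\xi')\big).
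\end{equation}
So the kernel of $T_k$ is a sum of four terms $O(N)L_i(\xi)L_l(\xi')G(\xi,\xi')$ with $|i-N|,|l-N|\le1$, where $G=(V(x')-V(x))^k/(\xi'-\xi)$ is smooth. The double Legendre coefficients of $G$ satisfy $\sum(1+q)(1+r)|G_{qr}|\le C$. This proves the first bound in \eqref{comm}.

The bounds for point masses and functions follow from $|L_q|\le1$ and $\|L_i\|\le CN^{-1/2}$. Duality then gives the second bound in \eqref{comm}.

Finally, $L_qL_i$ is a convex combination of polynomials $L_l$ with $l\ge i-q$ \cite{Askey}. If $\eta=\sum\eta_rL_r$, then $\int\eta_\xi L_l\,d\xi=2(\eta_{l+1}+\eta_{l+3}+\cdots)$. For $l\ge N-1-q$ this sum has at most $q+1$ terms, each bounded by $CN^{1/2}\|\eta\|$.
\end{proof}

We now consider $(\lambda-\cL_N)\bU=\bQ$ with $\bQ\in\PN$, and regard $m=(m,m^*)$ as an element of $X$. The mass, tangential momentum and energy equations are
\begin{equation}\label{three}
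\begin{aligned}
\lambda\rho&=Q_\rho-T_0(dm+\delta g_s),\\
\lambda n&=Q_n-T_0(V\,dm+V'm+\delta g_w+V\delta g_s),\\
\lambda E&=Q_E-T_0(H\,dm+VV'm+V\delta g_w+\tfrac12V^2\delta g_s).
\end{aligned}
\end{equation}
With $J=T_2\,dm+T_1(V'm)+T_1\delta g_w+T_2\delta g_s$, the combinations \eqref{char} satisfy
\begin{equation}\label{pws}
\begin{aligned}
\lambda\pi&=\pi(\bQ)-T_0\,dm-\kappa J,\\
\lambda w&=w(\bQ)-T_0\delta g_w-T_1\,dm-T_0(V'm)-T_1\delta g_s,\\
\lambda s&=s(\bQ)-T_0\delta g_s+\kappa J .
\end{aligned}
\end{equation}

By \eqref{flux}, $\pi^*=\pi-j(m)$ at every element end. Since $\sum_\partial\hat n\pi^*\eta^*=0$, the normal momentum equation becomes
\begin{equation}\label{mom}
\lambda\ip{m,\eta}_\theta+\sum_\partial j(m)j(\eta)-\ip{d\eta,\pi}=\ip{Q_m,\eta}_\theta\qquad\forall\eta\in X .
\end{equation}
Conversely, testing \eqref{mom} with pairs $(0,\eta^*)$ shows that $\pi-j(m)$ is single valued at the interior faces, which is the formula for $m^*$ in \eqref{flux}. We may therefore treat $m^*$ as an independent unknown.

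Next we eliminate $g=(g_w,g_s)$, which is zero if $\nu=0$. If $\nu>0$, its definition says that $\ip{\delta g',w}=(2/\nu)\,g'\cdot g_w$ for all interior face values $g'$, and likewise for $s$. Inserting \eqref{pws} gives a square linear system for $g$. On the reference element $\mathcal P(1,1)=\mathcal P(-1,-1)\ge N^2/2$ and $|\mathcal P(1,-1)|\le(N+1)/2$. Hence $\ip{\delta\bar g',T_0\delta g'}\ge cN^2|g'|^2$. Testing the system with $\bar g$, taking real parts, and using Lemma~\ref{Lcomm} and \eqref{inverse}, we get
\[
cN^2|g|^2\le C|g|\big(\|\bQ\|_\infty+N\tn m+N|g|\big).
\]
For large $N$, therefore, $g$ is a uniquely determined linear function of $m$ and $\bQ$. It is analytic in $\lambda$ and satisfies
\begin{equation}\label{g}
|g|\le C\big(N^{-1}\tn m+N^{-2}\|\bQ\|_\infty\big).
\end{equation}

Introduce the real symmetric mass, damping and stiffness forms
\[
\cM(m,\eta)=\ip{m,\eta}_\theta,\qquad \cC(m,\eta)=\sum_\partial j(m)j(\eta),\qquad
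\cK=\cK_0+\kappa\cK_2,\qquad \cK_k(m,\eta)=\ip{d\eta,T_k\,dm},
\]
and put $W(\lambda)=\lambda^2\cM+\lambda\cC+\cK$ and $Z(\lambda)=W(\lambda)/\lambda$. Substituting $\pi$ in \eqref{mom} shows that $(\lambda-\cL_N)\bU=\bQ$ is equivalent to
\begin{equation}\label{reduced}
\big(Z(\lambda)+R(\lambda)\big)(m,\eta)=\ell_\eta(\bQ)\qquad\forall\eta\in X,
\end{equation}
with $\rho,n,E$ recovered from \eqref{three}. The form $R$ collects $\kappa\lambda^{-1}\ip{d\eta,T_1(V'm)}$ and the terms from the part of $g$ that depends on $m$. It is analytic in $\lambda$. The functional $\ell_\eta$ is linear in $\bQ$. By Lemma~\ref{Lcomm} and \eqref{g},
\begin{gather}
|R(\lambda)(m,\eta)|\le CN^{-1}\tn m\,\tn\eta,\label{R}\\
\ell_\eta(\bQ)=\ip{Q_m,\eta}_\theta+\lambda^{-1}\ip{d\eta,\pi(\bQ)}+O\big(N^{-2}\|\bQ\|_\infty\tn\eta\big).\label{ell}
\end{gather}
In particular, $\lambda$ is an eigenvalue of $\cL_N$ exactly when $Z(\lambda)+R(\lambda)$ is singular.

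\subsection{Negative Stiffness of the Highest Mode}

For the differential equations the stiffness is the nonnegative form $\int m_x\eta_x$. The discrete stiffness has the additional part $\kappa\cK_2$, and expanding the square in $T_2$ gives
\begin{equation}\label{K2}
\ip{\bar\sigma,T_2\sigma}=\Re\ip{V^2\bar\sigma,T_0\sigma}-\ip{V\bar\sigma,T_0(V\sigma)} .
\end{equation}
Let $\Lambda_N$ be the set of $a>0$ for which $W(a)$ is singular.

\begin{lemma}\label{Lneg}
For large $N$ the set $\Lambda_N$ is nonempty and has at most $2N_{el}$ points. Its largest point $a_N$ satisfies $(\mu(V)-o(1))N\le a_N\le CN$. Moreover,
\begin{equation}\label{Klow}
\cK(\eta,\bar\eta)\ge-CN\,|j(\eta)|\,\tn\eta .
\end{equation}
\end{lemma}

\begin{proof}
Since $T_0\eta_x=\eta_x$ and $T_0\le I$, the expression \eqref{K2} is nonnegative for $\sigma=\eta_x$. The measure $d\eta$ differs from $\eta_x$ by the point masses $j(\eta)$, and $\cK_0\ge0$. Lemma~\ref{Lcomm} now gives \eqref{Klow}.

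Thus $\cK\ge0$ on the subspace $j=0$, whose codimension is at most $2N_{el}$. The ordered eigenvalues of $W(a)$ relative to $\tn\cdot^2$ are continuous and strictly increasing in $a\ge0$. At most $2N_{el}$ of them are negative at $a=0$, and by \eqref{Klow} all are positive for $a\ge CN$. Only the lower bound for $a_N$ remains.

Take $\eta=L_N$ on one element $e$, $\eta=0$ elsewhere, and $\eta^*=0$. Then $\ip{d\eta,\phi}=-\int L_N\phi_\xi\,d\xi$ vanishes for all $\phi\in\PN$, so $T_0\,d\eta=0$. By \eqref{K2},
\begin{equation}\label{negative}
\cK(\eta,\eta)=-\frac{2\kappa}{h_e}\sum_{l=0}^N\theta_l\,(l+\tfrac12)\Big(\int_{-1}^1L_N\,(VL_l)_\xi\,d\xi\Big)^2 .
\end{equation}
In words, the highest mode of the normal momentum moves no mass, but it does move tangential momentum. The resulting change of kinetic energy changes the pressure so as to reinforce the mode.

We claim that for fixed $r$ the integral with $l=N-r$ tends to $b_r$. The integral $\int L_NL_i'\,d\xi$ is $2$ if $i-N$ is positive and odd, and is $0$ otherwise. Both coefficients in $\xi L_l=\frac{l+1}{2l+1}L_{l+1}+\frac l{2l+1}L_{l-1}$ tend to $\frac12$. Hence, for fixed $k$, the Legendre coefficients of $\cos(k\vartheta)L_l-\frac12(L_{l+k}+L_{l-k})$ tend to zero as $l\to\infty$. This proves the claim for polynomial $V$. It extends to smooth $V$ because $|\int L_N(L_qL_l)'\,d\xi|\le2$ for all $q,l$ and the Legendre coefficients of $V$ are summable.

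We have $\cM(\eta,\eta)=h_e/((2N+1)\theta)$ and $\cC(\eta,\eta)=2$. So for $a=2Nz/h_e$ with fixed $z>0$, Fatou's lemma gives
\[
\limsup_{N\to\infty}\frac{h_e}{2N}W(a)(\eta,\eta)\le\frac{z^2}{\theta_\infty}+2z-\kappa\theta_\infty\beta_e^2 .
\]
The right side is negative if $z<\theta_\infty(\sqrt{1+\kappa\beta_e^2}-1)$. Then $W(a)$ has a negative eigenvalue, which crosses zero at a larger value of $a$.
\end{proof}

\subsection{The Spectrum of the Approximation}\label{sec:spectrum}

We now show that the nonsymmetric remainder $R$ does not remove the unstable eigenvalue.

\begin{lemma}\label{Lres}
There is a constant $C_1$ such that, for large $N$,
\begin{equation}\label{res}
\|(\lambda-\cL_N)^{-1}\|\le C\Big(\frac1N+\frac1{\dist(\lambda,\Lambda_N)}\Big)
\qquad\text{if }\Re\lambda\ge\mu N,\quad\dist(\lambda,\Lambda_N)\ge C_1 .
\end{equation}
Furthermore, $\cL_N$ has an eigenvalue $\lambda_N=a_N+O(1)$.
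\end{lemma}

\begin{proof}
Write $\lambda=a+ib$, $\Delta=\dist(\lambda,\Lambda_N)$ and $\tn\eta_\lambda^2=\tn\eta^2+N|\lambda|^{-2}\cK_0(\eta,\bar\eta)$. We regard forms as maps from $X$ to its dual, and first prove that
\begin{equation}\label{Zinv}
\|Z(\lambda)^{-1}\|\le C(1+N/\Delta)\quad\text{with respect to }\tn\cdot_\lambda .
\end{equation}
Lemma~\ref{Lcomm} gives
\begin{equation}\label{garding}
\Re Z(\lambda)(\eta,\bar\eta)\ge c\tn\eta_\lambda^2-CN|\lambda|^{-1}\tn\eta^2 .
\end{equation}
This proves \eqref{Zinv} if $|\lambda|\ge C'N$ for a large constant $C'$.

Let $|\lambda|\le C'N$, and let $\varsigma$ be the least singular value of $W(\lambda)$ with respect to $\tn\cdot$. Since $\Im W(\lambda)(\eta,\bar\eta)=b\,(2a\cM+\cC)(\eta,\bar\eta)$, we have $\varsigma\ge c|b|$. On $[\mu N/2,\infty)$ the eigenvalues of the real symmetric form $W(\cdot)$ increase with slope at least $c$. Those of $W(a)$ thus have modulus at least $c\min(\dist(a,\Lambda_N),N)$. Also $\|W(\lambda)-W(a)\|\le C|b|$. Together these facts give $\varsigma\ge c\min(\Delta,N)$, which is \eqref{Zinv} with respect to $\tn\cdot$.

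To pass to $\tn\cdot_\lambda$, let $B$ be a large fixed multiple of the form defining $\tn\cdot^2$. By \eqref{garding}, $Y=Z+B$ is uniformly coercive in $\tn\cdot_\lambda$. Now \eqref{Zinv} follows from
\[
Z^{-1}=Y^{-1}+Y^{-1}BY^{-1}+Y^{-1}BZ^{-1}BY^{-1}.
\]

By \eqref{R}, the bound \eqref{Zinv} also holds for $Z+tR$, $0\le t\le1$, if $\Delta\ge C_1$ and $C_1,N$ are large. The component of $\{\Delta<C_1\}$ containing $a_N$ has diameter at most $4N_{el}C_1$ and lies in $\Re\lambda>\mu N$. On its boundary $\det(Z+tR)\ne0$. By the argument principle the number of zeros inside does not depend on $t$, and it is positive at $t=0$. This gives $\lambda_N$.

It remains to bound $\ell_\eta$ and to recover $\bU$. Each component of $\bQ$ is $T_0q$ for some $q$ with $\|q\|\le3\|\bQ\|$, and
\[
VT_0q=T_0(Vq)-T_1q,\qquad V^2T_0q=T_0(V^2q)-2T_1(Vq)+2T_2q .
\]
Since $\|T_0\,d\eta\|^2\le\cK_0(\eta,\bar\eta)$, Lemma~\ref{Lcomm} yields
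$|\ip{d\eta,\pi(\bQ)}|\le C\big(\cK_0(\eta,\bar\eta)^{1/2}+N^{1/2}\tn\eta\big)\|\bQ\|$.
So $|\ell_\eta(\bQ)|\le CN^{-1/2}\|\bQ\|\,\tn\eta_\lambda$, and \eqref{reduced} gives
\[
\tn m_\lambda\le C(1+N/\Delta)N^{-1/2}\|\bQ\| .
\]
Finally, \eqref{pws}, \eqref{g}, Lemma~\ref{Lcomm} and $\|T_0\delta g\|\le CN|g|$ give $\|\bU\|\le C(N^{-1}\|\bQ\|+N^{-1/2}\tn m_\lambda)$. This proves \eqref{res}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
With exact integration the bounds on $\alpha_N$ follow from Lemmas~\ref{Lneg} and~\ref{Lres}. If $\liminf M/N>1$, the quadrature is exact once the coefficients of the linearized flux are replaced by polynomials of degree at most $cN$. The coefficients are smooth, so by \eqref{inverse} quadrature changes $\cL_N$ by $O(N^{-r})$ in norm for every $r$. The resolvent in \eqref{res} is bounded. Hence no eigenvalue enters the region described there as this perturbation is switched on, and the bounds on $\alpha_N$ persist.

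For the last statement, consider the Fr\'echet space of smooth data that vanish to infinite order at all faces. Such data give smooth solutions of \eqref{lin}, by reflection at the walls. If the statement were false, the uniform boundedness principle would give $C$ and $r$ such that $\|e^{t\cL_N}P\bu_0\|\le Ce^{\mu Nt}\|\bu_0\|_{C^r}$ for all $N$ and all such data, real or complex. Choose a left eigenvector $\Psi\in\PN$, so that $\ip{\cL_N\bU,\Psi}=\lambda\ip{\bU,\Psi}$ for all $\bU$, with $\|\Psi\|=1$ and $\Re\lambda=\alpha_N$. For $\bu_0=\chi_N\bar\Psi$, \eqref{cutoff} gives $\frac12e^{\alpha_Nt}\le CN^{2r+1}e^{\mu Nt}$. This fails for large $N$.
\end{proof}

\subsection{Couette Flow at Fixed Polynomial Order}

\begin{proof}[Proof of Theorem~\ref{T2}]
The linearized integrands have degree at most $2N+1$, so the quadrature is exact. Since $g=0$, the reduction is valid for every $N$ and every $\lambda\ne0$. It reads
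\[
(\lambda^2\cM+\lambda\cC+\cK_0+\kappa\cK')(m,\eta)=0,\qquad \cK'(m,\eta)=\ip{d\eta,T_2\,dm+T_1(V'm)} .
\]
First take one element, scaled to length two, with $V=\text{const}+\varepsilon\xi$ and $m^*=\eta^*=0$. The forms do not couple even and odd functions, and we restrict them to polynomials with the parity of $N$. The numbers $\ip{dm,L_l}=-\int mL_l'\,d\xi$, for $l=N+1,N-1,\dots$ and $l\ge1$, are coordinates on this space. Call the first two $a,b$, and those of $\eta$ likewise $a',b'$. The Legendre recurrences give
\[
\ip{dm,\xi L_N}=\frac{(N+1)a+Nb}{2N+1},\qquad \ip{m,L_N}=\frac{b-a}{2N+1}.
\]
Inserting these in \eqref{CD}, we find
\[
\cK'(m,\eta)=
\begin{cases}
\dfrac{\varepsilon^2(N+1)}{4(2N+1)}\big(-2Naa'-Nab'-(N+2)a'b\big),&\theta=1,\\[10pt]
\dfrac{\varepsilon^2N(N+1)}{4(2N+1)^2}\big(-2Naa'-ab'-a'b+(2N+2)bb'\big),&\theta=\dfrac N{2N+1}.
\end{cases}
\]
The form $\cK_0$ does not involve $a$ and is positive definite in the other coordinates. So the matrix of $\cK_0+\kappa\cK'$ has a symmetric positive definite block in those coordinates and a negative $(a,a)$ entry. The only other entries in the row and column of $a$ are the $(a,b)$ and $(b,a)$ entries, which have the same sign. The Schur complement is therefore negative, and so is the determinant. The determinant of the full pencil is positive for large real $\lambda$. It thus has a positive root.

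Let $m$ be a corresponding null vector. The values of $\pi-j(m)$ at the two ends differ by the factor $(-1)^{N+1}$. On a uniform mesh put $(-1)^{(N+1)k}m$ on the $k$th element and $m^*=0$ at all faces. Then $\pi-j(m)$ is single valued, so \eqref{mom} holds with $\bQ=0$ for all $\eta\in X$.
\end{proof}

As a check, take $N=2$ and $\theta=1$ on $[-1,1]$, and put $k=\kappa\varepsilon^2$. Substituting $m=m_0+m_2L_2$ directly into the linearized scheme gives
\[
\det\left[\lambda^2\begin{pmatrix}2&0\\0&2/5\end{pmatrix}+\lambda\begin{pmatrix}2&2\\2&2\end{pmatrix}+\begin{pmatrix}6-6k&-18k/5\\-24k/5&-12k/5\end{pmatrix}\right]=0,
\]
in agreement with the formula above. There is a root $\lambda=6k/5+O(k^2)$.

\section{Convergence of the Nonlinear Approximations}

\subsection{Loss of Spectral Accuracy of the DGSEM}

Let $\bU$ solve the nonlinear scheme \eqref{dg} with $\bU(0)=P\bu_V$, and set
\[
\err_N(V,T)=\max_{0\le t\le T}\|\bU(t)-\bu_V\|_\infty .
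\]
Here and below the error is infinite if the approximation ceases to exist, or loses positivity of density or pressure, by time $T$.

Fix an open complex disk centered at $\frac12$ and containing $[0,1]$. Let $\mathcal A$ be the Banach space of functions that are holomorphic in the disk, continuous on its closure and real on the real axis. The initial error decays faster than any power of $N$ for smooth $V$, and exponentially for $V\in\mathcal A$. Recall that a set is \emph{residual} if it contains a countable intersection of dense open sets. Residual subsets of $C^\infty$ and of $\mathcal A$ are dense.

\begin{theorem}\label{T3}
For all $V$ in a residual subset of $C^\infty[0,1]$ and all $T>0$,
\begin{equation}\label{first}
\limsup_{N\to\infty}N\,\err_N(V,T)>0 .
\end{equation}
For all $V$ in a residual subset of $\mathcal A$, \eqref{first} holds for some finite $T$.
\end{theorem}

By \eqref{inverse}, the error in $L^2$ is then not $o(N^{-2})$. For the proof we need to know that the unstable mode can be excited by changing the profile $V$ alone.

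\begin{lemma}\label{Lseed}
Let $V$ be a polynomial of degree $d\ge1$. For large $N$ the eigenvalue $\lambda_N$ has a left eigenvector $\Psi\in\PN$ with $\|\Psi\|=1$ and $\|\Psi\cdot\br_w\|\ge N^{-C}$.
\end{lemma}

\begin{proof}
The quadrature in $\cL_N$ is exact for large $N$. Choose $\eta$ with $\tn\eta=1$ such that $(Z+R)(\lambda_N)(m,\eta)=0$ for all $m$. By \eqref{reduced}, $\ell_\eta$ vanishes on the range of $\lambda_N-\cL_N$. By \eqref{ell} and \eqref{inverse} its norm is at most a power of $N$. Take $m=\bar\eta$ and use \eqref{R} and \eqref{Klow}. The real part gives $0\ge c-C|j(\eta)|-C/N$, so $|j(\eta)|\ge c$.

On each element, $\ip{d\eta,L_N}$ and $\ip{d\eta,L_{N+1}}$ are the sum and the difference, in some order, of the two values of $j(\eta)$. On some element one of them therefore has modulus at least $c$. Let $\psi_1=L_{N+d}$ and $\psi_2=L_{N+1-d}$ on that element, and zero elsewhere. Put $\bQ_i=P(\psi_i\br_w)$. Then $\|\bQ_i\|_\infty=O(1)$ and $\pi(\bQ_i)=\kappa(P(V\psi_i)-VP\psi_i)$, so
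\[
\pi(\bQ_1)=\kappa c_NL_N,\qquad \pi(\bQ_2)=-\kappa c_N'L_{N+1}.
\]
Here $c_N$ and $c'_N$ tend to $2^{-d}$ times the leading coefficient of $V$ in $\xi$, which is not zero. By \eqref{ell} and $|\lambda_N|\le CN$, one of the numbers $|\ell_\eta(\bQ_i)|$ is at least $c(V)/N$. Write $\ell_\eta=\ip{\cdot,\Psi}$ with $\Psi\in\PN$. Since $\ell_\eta(\bQ_i)=\ip{\psi_i,\Psi\cdot\br_w}$, the lemma follows on normalizing $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
For a positive integer $r$ put $\mu=1/r$ and $\mathcal O_r=\{V:\|V\|_{C^{r_0}}<r,\ \mu(V)>\mu\}$. These sets are open in both spaces, and their union consists of all nonconstant profiles. The constants in \eqref{res} are uniform on $\mathcal O_r$. We will find $\varrho=\varrho(r)>0$ such that each set
\[
\mathcal E=\{V\in\mathcal O_r:\ \err_N(V,T)\le\varrho/N\ \text{ for all }N\ge N_0\}
\]
is nowhere dense. In $C^\infty$ this will hold for every $T>0$, and in $\mathcal A$ for one $T=T(r)$. The theorem then follows by taking countable unions over $r$, $N_0$ and, in the smooth case, rational $T$.

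For small $\varrho$ the set $\mathcal E$ is closed in $\mathcal O_r$, by continuous dependence for ordinary differential equations. Suppose that it has an interior point. Polynomials are dense, so we may take this point to be a polynomial $V$. For large $N$, $\bu_V$ is a steady state of \eqref{dg} with Jacobian $\cL_N$.

Put $\epsilon=e^{-\mu NT/4}$. Let $\psi=\psi_N$ be any real functions with $\|\psi\|_\infty\le1$ such that $\epsilon\psi\to0$ in the space considered. Then $V+\epsilon\psi\in\mathcal E$ for large $N$. Let $\bU$ be the approximation for this profile, and let $\be=\bU-\bu_V$. On $[0,T]$ we have $\|\be\|_\infty\le2\varrho/N$ and
\begin{equation}\label{e}
\be_t=\cL_N\be+\mathbf G,\qquad \|\mathbf G\|\le CN^2\|\be\|_\infty\|\be\|,\qquad
\|\be(0)-\epsilon P(\psi\br_w)\|\le\epsilon^2 .
\end{equation}
The bound on $\mathbf G$ follows from \eqref{inverse}, because the flux remainders are quadratic and the quadrature has positive weights and is exact to degree $2N$.

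The set $\Lambda_N$ has at most $2N_{el}$ points. So there is $\sigma\in[\mu/4,\mu/2]$ such that the line $\Re\lambda=\sigma N$ has distance at least $cN$ from $\Lambda_N$. By \eqref{res}, with $\mu/4$ in place of $\mu$, the resolvent on this line is at most $C/N$. It is also at most $2/|\lambda|$ for $|\lambda|\ge CN^2$, so its $L^2$ norm along the line is bounded. The Laplace transforms over $[0,T]$ satisfy
\[
(\lambda-\cL_N)\hat\be=\hat{\mathbf G}+\be(0)-e^{-\lambda T}\be(T).
\]
Let $I^2=\int_0^Te^{-2\sigma Nt}\|\be\|^2dt$. Plancherel's theorem and \eqref{e} give $I\le C\varrho I+C\epsilon$. We fix $\varrho=\varrho(r)$ so small that $C\varrho\le\frac12$. Then $I\le C\epsilon$.

Now take $\Psi$ from Lemma~\ref{Lseed}. We have
\[
\ip{\be(0),\Psi}=e^{-\lambda_NT}\ip{\be(T),\Psi}-\int_0^Te^{-\lambda_Nt}\ip{\mathbf G,\Psi}\,dt .
\]
Since $\Re\lambda_N\ge\mu N\ge2\sigma N$ and $\|\mathbf G\|\le CN^3\|\be\|^2$, the right side is $O(\epsilon^4+N^3I^2)$. Let $q$ be the real or the imaginary part of $\Psi\cdot\br_w$, whichever has the larger norm. It is a piecewise polynomial of degree at most $2N$ with $\|q\|\ge N^{-C}$, and we have shown that
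\begin{equation}\label{contra}
|\ip{\psi,q}|\le CN^3e^{-\mu NT/4}.
\end{equation}
Note that $q$ does not depend on $\psi$.

In $C^\infty$ choose $\psi=\chi_Nq/\|q\|_\infty$. By \eqref{cutoff}, $\epsilon\psi\to0$ in $C^\infty$ and $\ip{\psi,q}\ge N^{-C}$. This contradicts \eqref{contra} for every $T>0$.

In $\mathcal A$, observe that $q$ changes sign at most $N_{el}(2N+1)$ times. So there is a monic polynomial $p$ of at most that degree, with all roots in $[0,1]$, such that $pq$ has one sign. On the disk $|p|\le C^N$, and on each element $\max|p|\ge C^{-N}$ by Chebyshev's bound for monic polynomials. By the Remez inequality \cite{BE}, a polynomial of degree $O(N)$ is in modulus at least $C^{-N}$ times its maximum on two thirds of an element. Apply this to $p$ and $q$ on the element where $|q|$ is largest. If $\psi$ is $p$ divided by its norm in $\mathcal A$, we obtain $|\ip{\psi,q}|\ge C_2^{-N}$ for large $N$, where $C_2$ depends only on the mesh and the disk. This contradicts \eqref{contra} if $T>4\mu^{-1}\log C_2$.
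\end{proof}

\subsection{Nonconvergence of the Fourier--Galerkin Method}

Instability without aliasing does not require element faces or Riemann solvers. On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ let $P$ now be the projection onto the box of wave numbers $|k_1|,|k_2|\le N$, and consider
\begin{equation}\label{fourier}
\bU_t+P\big(\mathbf f_1(\bU)_x+\mathbf f_2(\bU)_y\big)=0,\qquad \bU(0)=P\bu(0).
\end{equation}
Let $\bu_\varepsilon$ be the steady flow with unit density and sound speed and with velocity $V\tau$, where
\[
V=\varepsilon\sin(x-2y),\qquad\tau=(2,1)/\sqrt5 .
\]
Differentiation now costs a factor $N$ rather than $N^2$, and we can follow the instability to a size independent of $N$.

\begin{theorem}\label{T4}
For each sufficiently small $\varepsilon>0$ there are $\varrho>0$ and an open neighborhood $\mathcal O$ of $\bu_\varepsilon$ in $C^\infty(\mathbb T^2)$ with the following property. All data in $\mathcal O$ give smooth Euler solutions $\bu$ on $[0,1]$, and for data in a residual subset of $\mathcal O$,
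\[
\limsup_{N\to\infty}\ \max_{0\le t\le T}\|\bU(t)-\bu(t)\|_\infty\ge\varrho\qquad\text{for every }T\in(0,1].
\]
\end{theorem}

\begin{proof}
Let $\omega=k/|k|$, chosen arbitrarily at $k=0$, and $\omega^\perp=(\omega_2,-\omega_1)$. The flux Jacobian in the direction $\omega$ is a polynomial $A(\omega,V)=\sum_{l=0}^3A_l(\omega)V^l$. The linearization of \eqref{fourier} at $\bu_\varepsilon$ is
\[
\cL=-i|k|\sum_lA_l(\omega)\,PV^lP,
\]
where functions of $k$ act as Fourier multipliers. Put $\mathsf V=PVP$ and $\mathsf K=PV^2P-\mathsf V^2$. Then, in operator norm,
\[
\cL=-i|k|\big(A(\omega,\mathsf V)+\mathsf KA_2(\omega)\big)+O(\varepsilon^3N).
\]
Because the box is convex, $\mathsf K$ is a multiplier. It equals $\varepsilon^2/4$ times the number of the points $k\pm(1,-2)$ that lie outside the box. Both lie outside only at the four \emph{corner} wave numbers $\pm(N,N)$ and $\pm(N,N-1)$, and $\mathsf V$ annihilates those modes.

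We next diagonalize. For a perturbation $(\rho,\mathbf m,E)$ let $\pi=\kappa(E-V\tau\cdot\mathbf m+\frac12V^2\rho)$ and $s=\rho-\pi$. Let $w_1,w_2$ be the components of $\mathbf m-\rho V\tau$ along $\omega,\omega^\perp$. Let $S(\omega,V)$ be the matrix that recovers the perturbation from
\[
(\pi+w_1,\ \pi-w_1,\ \kappa w_2+is,\ \kappa w_2-is).
\]
It is polynomial in $V$, and $AS=S\,((\omega\cdot\tau)V+\Lambda)$ with $\Lambda=\diag(1,-1,0,0)$. The commutator $[|k|,\mathsf V]$ is bounded independently of $N$, and so is $|k|\,[g(\omega),\mathsf V]$ for smooth $g$. For small $\varepsilon$ the operator $S(\omega,\mathsf V)=S(\omega,0)+O(\varepsilon)$ is uniformly invertible, and it conjugates $\cL$ to
\[
-i(k\cdot\tau)\mathsf V-i|k|(\Lambda+\mathsf KB)+O(1+\varepsilon^3N),\qquad B=S(\omega,0)^{-1}A_2(\omega)S(\omega,0).
\]
Let $B_0$ be the block diagonal part of $B$ with respect to the eigenspaces of $\Lambda$. Choose a bounded $Y(\omega)$ with $\Lambda Y-Y\Lambda=B_0-B$. A further conjugation by $I+\mathsf KY$ replaces $B$ by $B_0$, with an error $O(\varepsilon^3N)$.

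To find $B_0$, put $t_1=\omega\cdot\tau$ and $t_2=\omega^\perp\cdot\tau$. In the variables $(\rho,\omega\cdot\mathbf m,\omega^\perp\cdot\mathbf m,E)$,
\[
A_2=\begin{pmatrix}0&0&0&0\\ \frac\kappa2-t_1^2&0&0&0\\ -t_1t_2&0&0&0\\ 0&\frac12-\kappa t_1^2&-\kappa t_1t_2&0\end{pmatrix}.
\]
On the kernel of $\Lambda$ this induces the map $(w_2,s)\mapsto t_1t_2(-s,\kappa^2w_2)$. Hence $B_0=\diag(b_+,b_-,i\kappa t_1t_2,-i\kappa t_1t_2)$ with real $b_\pm$. Also $k\cdot\tau$ commutes with $\mathsf V$. Thus, in variables $\mathbf z$ whose $L^2$ norm is uniformly equivalent to the original one, $\cL$ becomes
\[
\mathsf J+\mathsf G+O(1+\varepsilon^3N),\qquad \mathsf G=\kappa|k|\,t_1t_2\,\mathsf K\,\diag(0,0,1,-1),
\]
where $\mathsf J$ is skew-adjoint and acts diagonally on the corner modes.

Put $\Gamma=\sqrt2\,\kappa\varepsilon^2N$. Away from the corners, $|t_1t_2|\le\frac12$ and $\mathsf K\le\varepsilon^2/4$, so the entries of $\mathsf G$ are at most $\Gamma/8$. At the corners, $t_1t_2=\frac3{10}+O(1/N)$ and $\mathsf K=\varepsilon^2/2$, so the third entry is $(\frac3{20}+O(1/N))\Gamma$. Let $\Pi$ be the orthogonal projection onto the third component of the corner modes, and let
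\[
\mathcal Q=\|\Pi\mathbf z\|^2-\|(I-\Pi)\mathbf z\|^2 .
\]

Suppose that two solutions of \eqref{fourier} stay within $2\varrho$ of $\bu_\varepsilon$ in the maximum norm on $[0,T]$. Their difference satisfies the linearized equation up to a term bounded in $L^2$ by $C\varrho N$ times its norm. Since $\frac18<\frac17<\frac3{20}$, the form $\mathcal Q$ evaluated on the difference satisfies
\[
\tfrac12\mathcal Q_t-\tfrac17\Gamma\mathcal Q\ge\big(c\Gamma-C(1+\varepsilon^3N+\varrho N)\big)\|\mathbf z\|^2\ge0,
\]
if we take first $\varepsilon$ small, then $\varrho$ small, and then $N$ large. Let the initial difference be
\[
\Phi_N=e^{-\sqrt N}\Big(\kappa\sin N(x+y),\ \tfrac1{\sqrt2}\cos N(x+y),\ -\tfrac1{\sqrt2}\cos N(x+y),\ 0\Big).
\]
In the variables $\mathbf z$ it lies in the range of $\Pi$, up to a relative error $O(\varepsilon^2)$. So $\mathcal Q(T)\ge ce^{-2\sqrt N+2\Gamma T/7}\to\infty$. This is impossible for large $N$, since the difference is bounded by $4\varrho$.

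Fix $N_0$ and $T$, and consider the data whose approximations stay within $2\varrho$ of $\bu_\varepsilon$ on $[0,T]$ for all $N\ge N_0$. This set is closed. It has empty interior because $\Phi_N\to0$ in $C^\infty$. By continuous dependence for symmetrizable systems \cite{Kato}, there is a neighborhood $\mathcal O$ of $\bu_\varepsilon$ whose exact solutions are smooth and within $\varrho$ of $\bu_\varepsilon$ on $[0,1]$. Removing the sets just described, for all $N_0$ and rational $T$, proves the theorem.
\end{proof}

\section{Conclusions}

For the linearized Euler equations about a nonconstant shear flow \eqref{shear}, the exponential growth rates compare as follows:
\begin{align*}
\text{[Continuous problem]}\qquad&\alpha\le\tfrac12\|V'\|_\infty,\\
\text{[Overintegrated or exactly integrated]}\qquad&\alpha_N\ge N\max_e\frac{2\theta_\infty}{h_e}\Big(\sqrt{1+\tfrac{\gamma-1}4(\Delta_eV)^2}-1\Big)-o(N),
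\end{align*}
where $\Delta_eV$ is the change of velocity across an element in units of the sound speed. The coefficient of $N$ tends to zero under mesh refinement, which is consistent with the convergence theory at fixed order. On a fixed mesh, however, the growth rate is unbounded as the flow becomes better resolved.

The assumption in \cite{Kopriva} that the system is symmetrized before it is discretized is therefore essential. The energy method applies to the fully overintegrated approximation of \eqref{lin}. When the conservative variables are the polynomials, the pressure is not one, and the stiffness \eqref{negative} is negative however accurately the integrals are computed.

Our results concern semidiscrete methods without filters or artificial viscosity. For the nonlinear DGSEM we have followed the instability only up to errors of size $1/N$. We have not proved that it goes on to cause a loss of positivity, or that it is the cause of the particular failures reported in \cite{DM,Moura,Winters}.

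\end{document}
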